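\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathscr E}
\newcommand{\Fc}{\mathscr F}
\newcommand{\Lc}{\mathscr L}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\FS}{{\rm FS}}

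\title[Lyapunov exponents along geodesic rays]{Lyapunov exponents along geodesic rays for integrable cocycles and singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Lyapunov exponents of any integrable cocycle on a hyperbolic Riemann surface lamination are its expansion rates along almost every geodesic ray, and that the convergence also holds in the mean over circles. No regularity of the cocycle is needed. We then prove that the holonomy cocycle of a generic foliation by curves of degree $k\geq2$ on $\P^n$ is integrable, for every $n\geq 2$. Its exponents are therefore given by geodesic rays, and their sum is $-(k+n)/(k-1)$.
\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of a cocycle on a lamination are defined by leafwise Brownian motion. Nguy\^en \cite{N} showed how to read them along geodesic rays when the cocycle grows in a controlled way. His hypotheses exclude the holonomy cocycle of a singular holomorphic foliation, and he asked whether they can be relaxed. We remove them, and we treat generic singular foliations of projective spaces of all dimensions.

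We first fix the notation. Let $(X,\Lc)$ be a second countable hyperbolic Riemann surface lamination, not necessarily compact. The unit disc $\D$ and the leaves carry the Poincar\'e metric $g_P$ of curvature $-1$. Let $\Delta$ be its Laplace--Beltrami operator and $D_t=e^{t\Delta}$ the heat diffusion. For $x\in X$ fix a universal covering $\phi_x:\D\to L_x$ of the leaf, with $\phi_x(0)=x$. The unit-speed geodesic rays from $x$ are
$$\gamma_{x,\theta}(R):=\phi_x(r_Re^{2\pi i\theta}),\qquad r_R:=\tanh(R/2),\quad\theta\in[0,1).$$
Let $\Omega$ be the space of continuous leafwise paths $\omega:\R^+\to X$, with its shifts $\sigma_t$, and let $W_x$ be the Wiener measure at $x$. A finite measure $\mu$ on $X$ is \emph{harmonic} if it is invariant under all $D_t$. It is \emph{ergodic} if every leafwise saturated Borel set is null or conull. We put $\bar\mu:=\int W_x\,d\mu(x)$.

Let $\K=\R$ or $\C$. A \emph{cocycle} is a map $\Ac:\Omega\times\R^+\to\GL(d,\K)$ such that $\Ac(\omega,0)={\rm id}$ and $\Ac(\omega,s+t)=\Ac(\sigma_t\omega,s)\Ac(\omega,t)$. We require that $\Ac(\omega,t)$ depend only on the leafwise homotopy class of $\omega|_{[0,t]}$ with fixed ends, and that it be Borel in flow boxes. For $g\in\GL(d,\K)$ put
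$$\ell(g):=\log\max(\|g\|,\|g^{-1}\|).$$
Then $\ell\geq0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$.

\begin{definition}
The cocycle $\Ac$ is \emph{integrable} if $F(\omega):=\sup_{0\leq t\leq1}\ell(\Ac(\omega,t))$ is $\bar\mu$-integrable.
\end{definition}

This is the usual hypothesis of Oseledec's theorem, which we recall in the following form.

\begin{theorem}\label{T:Os}
Let $\mu$ be an ergodic harmonic probability measure and $\Ac$ an integrable cocycle. There are numbers $\chi_1>\dots>\chi_m$ and multiplicities $d_1,\dots,d_m$ with the following property. For $\bar\mu$-almost every $\omega$ there is a self-adjoint matrix $\Lambda(\omega)$ with this spectrum such that $\ell(\Ac(\omega,t)e^{-t\Lambda(\omega)})=o(t)$.
\end{theorem}

As in \cite{N}, the \emph{expansion rates} of $\Ac$ are
$$\Ec(x,\theta,v,R):=\frac1R\log\frac{\|\Ac(\gamma_{x,\theta},R)v\|}{\|v\|},\qquad \Ec(x,\theta,R):=\frac1R\log\|\Ac(\gamma_{x,\theta},R)\|.$$
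For a nonzero subspace $H\subset\K^d$, let $\Ec(x,H,R)$ be the smallest closed interval containing $\int_0^1\Ec(x,\theta,v,R)\,d\theta$ for all $v\in H\setminus\{0\}$.

\begin{theorem}[Main Theorem]\label{T:main}
Let $\mu$ be an ergodic harmonic probability measure and $\Ac$ an integrable cocycle. There is a leafwise saturated Borel set $Y$ of full measure such that for every $x\in Y$ there is a measurable family of self-adjoint matrices $\Lambda(x,\theta)$, with eigenvalues $\chi_i$ of multiplicities $d_i$, having the properties below.

Let $V_i(x,\theta)$ be the sum of the eigenspaces of $\chi_i,\dots,\chi_m$, let $V_{m+1}:=\{0\}$, and put $\chi(x,\theta,v):=\chi_i$ for $v\in V_i(x,\theta)\setminus V_{i+1}(x,\theta)$.
\begin{itemize}
\item[(i)] For almost every $\theta$,
\begin{equation}\label{e:main}
\lim_{R\to\infty}\frac1R\,\ell\big(\Ac(\gamma_{x,\theta},R)e^{-R\Lambda(x,\theta)}\big)=0.
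\end{equation}
In particular, $\Ec(x,\theta,R)\to\chi_1$, and $\Ec(x,\theta,v,R)\to\chi(x,\theta,v)$ for all $v\neq0$. Moreover, $\Lambda(\omega)=\Lambda(x,\theta_\omega)$ for $W_x$-almost every $\omega$, where $e^{2\pi i\theta_\omega}$ is the limit of the lift of $\omega$ to $\D$.
\item[(ii)] The convergence \eqref{e:main} also holds in $L^1(d\theta)$. For every nonzero subspace $H$, the endpoints of $\Ec(x,H,R)$ converge to the minimum and the maximum of $\int_0^1\chi(x,\theta,v)\,d\theta$ over $v\in H\setminus\{0\}$.
\end{itemize}
\end{theorem}

Since $\theta_\omega$ is uniformly distributed, we obtain the following.

\begin{corollary}\label{C:main}
Let $x\in Y$. Suppose that each nonzero $v\in H$ satisfies $t^{-1}\log\|\Ac(\omega,t)v\|\to\chi_i$ for $W_x$-almost every $\omega$. Then each such $v$ satisfies $\Ec(x,\theta,v,R)\to\chi_i$ for almost every $\theta$, and $\Ec(x,H,R)\to\chi_i$.
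\end{corollary}

The main theorem of \cite[Theorem 1.4]{N} concerns \emph{moderate} cocycles, which are integrable by \cite[Lemma 3.1]{N}. It assumes in addition a H\"older bound of order less than $2$ for rays, and a bound on the leafwise Laplacian for circle averages. An earlier case, of rank one, is \cite[Lemma 6.12]{DD}.

The statement in \cite{N} also needs an amendment. It uses a holonomy invariant Oseledec decomposition $\K^d=\bigoplus H_i(x)$, and such a decomposition need not exist (Example \ref{ex}). This is why our filtration depends on $\theta$. When the decomposition does exist, $V_i(x,\theta)=\bigoplus_{j\geq i}H_j(x)$ for almost every $\theta$, and we recover both conclusions of \cite[Theorem 1.4]{N} from integrability alone. This answers Questions 1 and 2 of \cite[Section 6]{N}.

Question 3 there concerns the holonomy cocycle $\Hc$ on the whole regular part of a singular foliation. Let $\Fc$ be a holomorphic foliation by curves of degree $k\geq2$ on $\P^n$, $n\geq2$, with singular set $E$. We assume:
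\begin{itemize}
\item[(H1)] at each singular point the eigenvalues $\lambda_1,\dots,\lambda_n$ are nonzero, and $\lambda_i/\lambda_j\notin(0,\infty)$ for $i\neq j$;
\item[(H2)] there is no invariant algebraic curve.
\end{itemize}
Hyperbolic singularities satisfy (H1), and we do not assume linearizability. By Lins Neto--Soares \cite{LS}, both conditions hold on a dense open set of foliations of degree $k$. A \emph{harmonic current} will be a nonzero positive $dd^c$-closed current of bidimension $(1,1)$ on $\P^n$, directed by $\Fc$ and without mass on $E$. Such currents exist \cite{BS}.

\begin{theorem}\label{T:fol}
Assume {\rm(H1)} and {\rm(H2)}. The leaves of $\Fc$ are hyperbolic, and there is $\delta>0$ such that the following hold for every harmonic current $T$.
\begin{itemize}
\item[(i)] The measure $\mu:=T\wedge g_P$ on $\P^n\setminus E$ is finite and harmonic, and
$$\int|\log\dist(x,E)|^{1+\delta}\,d\mu(x)<\infty,\qquad\int\sup_{0\leq t\leq1}\ell(\Hc(\omega,t))^{1+\delta}\,d\bar\mu(\omega)<\infty.$$
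\item[(ii)] If $\mu$ is ergodic, for instance if $T$ is extremal, then Theorem \ref{T:main} applies to $\Hc$ and $\mu/\|\mu\|$, and
$$\sum_i d_i\chi_i=-\frac{k+n}{k-1}.$$
\end{itemize}
\end{theorem}

For linearizable singularities in any dimension, the first integral was known to converge with any exponent less than $1$ in place of $1+\delta$; see \cite[Proposition 4.2]{DNS} and the discussion in \cite{N1}. The critical exponent $1$, which gives the existence of Lyapunov exponents, is the main result of \cite{N1}. It concerns Brody hyperbolic foliations with hyperbolic singularities on projective \emph{surfaces}. The formula in (ii) for $n=2$ is proved in \cite{N2}, after Deroin--Kleptsyn \cite{DK} found it for hypothetical exceptional minimal sets. In higher dimension the closest results are the vanishing of Lelong numbers \cite{N3} and the finiteness of $\mu$ for arbitrary isolated singularities \cite{Chen}. Neither gives integrability. To our knowledge, the existence of the exponents is new for $n\geq3$, and the moment of order $1+\delta$ is new also for $n=2$.

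We now describe the proofs. In \cite{N} a Brownian path is compared with the ray that shadows it, which requires regularity of the cocycle. We use instead Hall's lemma \cite{Hall}: a set that Brownian motion rarely hits has a small radial projection. The passage from fine limits to almost everywhere radial limits is classical; see Doob \cite{Doob}. We give a version in which the function may depend on the exit point, and combine it with Kaimanovich's criterion for regularity \cite{Kai}. Circle averages are handled by comparing the Green function with time averages of the heat kernel, in the spirit of \cite[Section 7]{DNS}.

For Theorem \ref{T:fol} we show that the $\varepsilon$-neighbourhood of a plaque has mass $O(|\log\varepsilon|^{-\delta_0})$. To do so we construct a hypersurface of degree $q$ which meets all nearby plaques in about $q^2/2$ points. Intersecting $T$ with algebraic hypersurfaces is an idea from \cite{N1}. The lower bound that we need for polynomials on a leaf follows the method of Binyamini \cite{Bin}, which combines multiplicity estimates with a Diophantine inequality for minors. An explicit superharmonic function then carries the estimate from the separatrices to the singular point.

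Section \ref{S:prep} contains the background. Sections \ref{S:rays} and \ref{S:circles} prove the two parts of the Main Theorem. Section \ref{S:mass} gives the mass estimates, and Section \ref{S:hol} proves Theorem \ref{T:fol}. Section \ref{S:rem} contains the example and some remarks.

\section{Preparatory results}\label{S:prep}

All measures are completed, so that analytic sets are measurable. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Brownian motion}
Write $|\zeta|_P$ for the Poincar\'e distance from $0$ to $\zeta\in\D$, and $\D_R:=\{|\zeta|_P<R\}$. Let $W_\zeta$ and $\E_\zeta$ refer to Brownian motion on $\D$ started at $\zeta$. The measure $W_x$ is the image of $W_0$ under $\phi_x$. We use the following standard facts; see \cite{Anc,Can,Gar}.
\begin{itemize}
\item[(B1)] Almost surely $|\omega(t)|_P/t\to1$, and $\omega(t)$ tends to a point $\omega(\infty)\in\partial\D$. The law of $\omega(\infty)$ under $W_\zeta$ is the Poisson measure $\varpi_\zeta$. A bounded shift invariant random variable is almost surely a function of $\omega(\infty)$.
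\item[(B2)] Under $W_0$, the variable $\sup_{t\leq1}|\omega(t)|_P$ has exponential moments of all orders.
\item[(B3)] If $\mu$ is an ergodic harmonic probability measure, then $\bar\mu$ is shift invariant and $\sigma_1$ is ergodic. For $u\in L^1(\mu)$ we have $S^{-1}\int_0^SD_su\,ds\to\int u\,d\mu$ almost everywhere, by the Dunford--Schwartz ergodic theorem.
\end{itemize}
A cocycle defines Borel maps $A_x:\D\to\GL(d,\K)$ by $A_x(\omega(t))=\Ac(\phi_x\circ\omega,t)$, for paths $\omega$ in $\D$ starting at $0$.

\subsection{Regular families of matrices}
A family $(g_R)_{R\geq0}$ in $\GL(d,\K)$ is \emph{regular} if $\ell(g_Re^{-R\Lambda})=o(R)$ for some self-adjoint $\Lambda$. For self-adjoint $S$ one has
\begin{equation}\label{e:emi}
\big\|\tfrac12\log(g^*g)-S\big\|\leq\sqrt d\;\ell(ge^{-S}),
\end{equation}
by the exponential metric increasing property \cite[Chapter 6]{Bha}. Hence a regular family has $\Lambda=\lim(2R)^{-1}\log(g_R^*g_R)$.

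\begin{lemma}[Kaimanovich \cite{Kai}]\label{L:Kai}
The family $(g_R)$ is regular if and only if
$$\sup_{R\leq R'\leq R+1}\ell(g_{R'}g_R^{-1})=o(R)$$
and $R^{-1}\log s_j(g_R)$ has a finite limit for each singular value $s_j$. These limits are the eigenvalues of $\Lambda$.
\end{lemma}

Theorem \ref{T:Os} follows from this criterion. Indeed, $F\circ\sigma_j=o(j)$ almost surely, and Kingman's theorem applies to the exterior powers of $\Ac$. The criterion also shows that a shift in $R$, or right multiplication by a fixed matrix, preserves regularity and the spectrum.

\subsection{Hall's lemma}
For $K\subset\D\setminus\{0\}$ let $K^*\subset\partial\D$ be its radial projection. Let $\Leb$ be normalized arc length. We include a proof of the form of Hall's lemma that we need.

\begin{lemma}\label{L:Hall}
There is an absolute constant $C$ such that $\Leb(K^*)\leq C\,W_0\{\omega\text{ hits }K\}$ for every compact $K\subset\{3/4\leq|\zeta|<1\}$.
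\end{lemma}

\begin{proof}
For $\xi\in K^*$ let $y(\xi)$ be the first point of $K$ on the radius to $\xi$. Put
$$U(\zeta):=\int_{K^*}\frac{G(\zeta,y(\xi))}{G(0,y(\xi))}\,d\Leb(\xi),\qquad G(\zeta,y):=\frac12\log\Big(1+\frac{(1-|\zeta|^2)(1-|y|^2)}{|\zeta-y|^2}\Big).$$
The function $U$ is harmonic off $K$, tends to $0$ at $\partial\D$, and $U(0)=\Leb(K^*)$.

Suppose $|\zeta|\geq1/2$. Put $a=1-|\zeta|$ and $b=1-|y|$, and let $\varphi\in[-\pi,\pi]$ be the angle between $\zeta$ and $y$. Then $G(0,y)\geq b$ and $|\zeta-y|^2\geq(a-b)^2+\varphi^2/\pi^2$. Separating the case $a/2\leq b\leq2a$ from the others, we get
$$\frac{G(\zeta,y)}{G(0,y)}\leq\frac1a\log\Big(1+\frac{Ca^2}{\varphi^2}\Big)+\frac{Ca}{a^2+\varphi^2}.$$
The integral of the right side over $\varphi\in\R$ is finite and independent of $a$. So $U\leq C$ for $|\zeta|\geq1/2$, and on all of $\D$ by the maximum principle. By optional stopping, $U(0)$ is at most $C$ times the probability of hitting any given neighbourhood of $K$. Let this neighbourhood shrink to $K$.
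\end{proof}

\section{Proof of the first part of the Main Theorem}\label{S:rays}

The first two results concern a single disc and use no invariant measure.

\begin{lemma}\label{L:transfer}
Let $f:\D\times\partial\D\to[0,1]$ be Borel, and suppose that $f(\omega(t),\omega(\infty))\to0$ for $W_0$-almost every $\omega$. Then $\bar f(\zeta):=\int f(\zeta,\xi)\,d\varpi_\zeta(\xi)$ has radial limit $0$ almost everywhere.
\end{lemma}

\begin{proof}
For $3/4<r<1$ put $M_r(\omega):=\sup\{f(\omega(t),\omega(\infty)):|\omega(t)|>r\}$. By dominated convergence, $\E_0M_r\to0$ as $r\to1$. Fix $\varepsilon>0$ and let $B_r:=\{|\zeta|>r,\ \bar f(\zeta)>\varepsilon\}$. Let $K\subset B_r$ be compact, with hitting time $\tau$. The strong Markov property gives
$$\varepsilon\,W_0\{\tau<\infty\}\leq\E_0[\bar f(\omega(\tau));\tau<\infty]=\E_0[f(\omega(\tau),\omega(\infty));\tau<\infty]\leq\E_0M_r.$$
By Lemma \ref{L:Hall}, $\Leb(K^*)\leq C\varepsilon^{-1}\E_0M_r$. The outer measure of the radial projection is a Choquet capacity, so the same bound holds for the Borel set $B_r$. A point where the radial upper limit of $\bar f$ exceeds $\varepsilon$ lies in every $B_r^*$. Such points therefore form a null set.
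\end{proof}

\begin{proposition}\label{P:transfer}
Let $A:\D\to\GL(d,\K)$ be Borel. Suppose that for $W_0$-almost every $\omega$ the family $A(\omega(t))$ is regular, with a matrix $\Lambda(\omega)$ of fixed spectrum. Then $\Lambda(\omega)=\Lambda(\omega(\infty))$ almost surely, for a Borel function $\Lambda$ on $\partial\D$. For almost every $\xi$, the family $A(r_R\xi)$ is regular with matrix $\Lambda(\xi)$.
\end{proposition}

\begin{proof}
The limit $\Lambda(\omega)=\lim(2t)^{-1}\log(A^*A)(\omega(t))$ is bounded and shift invariant, so the first assertion follows from (B1). For $\zeta\neq0$ put
$$f(\zeta,\xi):=\min\Big(1,\ |\zeta|_P^{-1}\,\ell\big(A(\zeta)e^{-|\zeta|_P\Lambda(\xi)}\big)\Big),$$
and put $f(0,\xi):=1$. Since $|\omega(t)|_P=t+o(t)$, Lemma \ref{L:transfer} applies. Fix $\xi_0$ at which $\bar f$ has radial limit $0$ and the Poisson integral of $\Lambda$ has radial limit $\Lambda(\xi_0)$. By the lemma and Fatou's theorem, almost every $\xi_0$ qualifies.

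Write $\zeta_R:=r_R\xi_0$, and choose $\varepsilon(R)\downarrow0$ with $\bar f(\zeta_R)\leq\varepsilon(R)^2$. For large $R$, Markov's inequality shows that
$$G_R:=\big\{\xi:\ \ell\big(A(\zeta_R)e^{-R\Lambda(\xi)}\big)\leq\varepsilon(R)R\big\}$$
has $\varpi_{\zeta_R}$-measure at least $1-\varepsilon(R)$. By \eqref{e:emi}, the matrix $S_R:=(2R)^{-1}\log(A^*A)(\zeta_R)$ is within $\sqrt d\,\varepsilon(R)$ of $\Lambda(\xi)$ for $\xi\in G_R$. Hence $S_R-\int\Lambda\,d\varpi_{\zeta_R}\to0$, that is, $S_R\to\Lambda(\xi_0)$. In particular, the singular values satisfy the condition of Lemma \ref{L:Kai}.

Now let $R\leq R'\leq R+1$. Harnack's inequality gives $\varpi_{\zeta_R}\leq e\,\varpi_{\zeta_{R'}}$. So for large $R$ there is a point $\xi\in G_R\cap G_{R'}$, and then
$$\ell\big(A(\zeta_{R'})A(\zeta_R)^{-1}\big)\leq\varepsilon(R')R'+\|\Lambda(\xi)\|+\varepsilon(R)R=o(R).$$
By Lemma \ref{L:Kai} the family $A(\zeta_R)$ is regular. Its matrix is $\lim S_R=\Lambda(\xi_0)$.
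\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (i)]
For integers $K\geq1$ put $\Phi_K(x):=\int(F-K)^+\,dW_x$. Choose a Borel set $Y_0$ of full measure such that, for $x\in Y_0$:
\begin{itemize}
\item the conclusion of Theorem \ref{T:Os} holds $W_x$-almost surely, and $\int F\,dW_x<\infty$;
\item the ergodic theorem in (B3) holds at $x$ for every $\Phi_K$.
\end{itemize}
Let $Y:=\{D_1\mathbf 1_{Y_0}=1\}$. This Borel set has full measure because $\mu$ is harmonic. The heat kernel is positive, so $x\in Y$ exactly when $Y_0$ has full area in $L_x$. Thus $Y$ is saturated.

Let $x\in Y$. Then $\omega(1)\in Y_0$ for $W_x$-almost every $\omega$. By the Markov property, $\Ac(\omega,t)=\Ac(\sigma_1\omega,t-1)\Ac(\omega,1)$ is almost surely regular with the spectrum of Theorem \ref{T:Os}. Proposition \ref{P:transfer}, applied to $A_x$, gives \eqref{e:main} and the identity $\Lambda(\omega)=\Lambda(x,\theta_\omega)$. The limits of the expansion rates follow from
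\begin{equation}\label{e:vector}
\Big|\Ec(x,\theta,v,R)-\frac1R\log\frac{\|e^{R\Lambda(x,\theta)}v\|}{\|v\|}\Big|\leq\frac1R\,\ell\big(\Ac(\gamma_{x,\theta},R)e^{-R\Lambda(x,\theta)}\big).
\end{equation}
\end{proof}

\section{Proof of the second part of the Main Theorem}\label{S:circles}

It remains to prove uniform integrability on circles. Let $\tau_R$ be the exit time from $\D_R$.

\begin{lemma}\label{L:Green}
We have $\tau_R/R\to1$ in $L^1(W_0)$. For every Borel function $u\geq0$ on $\D$,
$$\E_0\int_0^{\tau_R}u(\omega(s))\,ds\leq2\int_0^{2R}D_su(0)\,ds.$$
\end{lemma}

\begin{proof}
Since $\Delta(-\log(1-|\zeta|^2))=1$, we have $\E_0\tau_R=2\log\cosh(R/2)\leq R$. By (B1), $\tau_R/R\to1$ almost surely. Fatou's and Scheff\'e's lemmas give the first assertion.

For the second we may assume that $u$ is bounded and, after averaging over rotations, radial. Then $g(\zeta):=\E_\zeta\int_0^{\tau_R}u(\omega(s))\,ds$ is bounded, radial and superharmonic on $\D_R$. So it is largest at $0$. The Markov property at time $2R$ gives
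$$g(0)\leq\int_0^{2R}D_su(0)\,ds+W_0\{\tau_R>2R\}\,g(0).$$
The last probability is at most $1/2$, because $\E_0\tau_R\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (ii)]
We proceed in three steps.

\smallskip\noindent\textbf{Step 1:} \emph{Points of $Y_0$.}
For $s\in[0,1]$, cut $[0,t]$ at the times $s,s+1,\dots$ to get
$$\ell(\Ac(\omega,t))\leq F(\omega)+\sum_{j\geq0,\ s+j\leq t}F(\sigma_{s+j}\omega).$$
Integration in $s$ gives $\ell(\Ac(\omega,t))\leq F(\omega)+\int_0^tF(\sigma_s\omega)\,ds$.

Let $x'\in Y_0$, identify paths from $x'$ with their lifts, and put $N_R:=\sup_{t\leq\tau_R}\ell(\Ac(\omega,t))$. Then
$$\Big(\frac{N_R}R-2K\Big)^+\leq\frac FR+K\Big(\frac{\tau_R}R-2\Big)^++\frac1R\int_0^{\tau_R}(F-K)^+(\sigma_s\omega)\,ds.$$
By the Markov property and Lemma \ref{L:Green}, the last term has expectation at most $2R^{-1}\int_0^{2R}D_s\Phi_K(x')\,ds$. Hence
\begin{equation}\label{e:UI}
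\limsup_{R\to\infty}\int\Big(\frac{N_R}R-2K\Big)^+dW_{x'}\leq4\int\Phi_K\,d\mu.
\end{equation}
The right side tends to $0$ as $K\to\infty$.

\smallskip\noindent\textbf{Step 2:} \emph{Convergence in $L^1$.}
Let $x\in Y$. Choose $\eta\in\D$ with $x':=\phi_x(\eta)\in Y_0$, and put $a:=|\eta|_P$. Brownian motion from $\eta$ leaves $\D_R$ no later than it leaves the ball of centre $\eta$ and radius $R+a$. At the exit point we therefore have $\ell(A_x)\leq\ell(A_x(\eta))+N_{R+a}$. For $R\geq a+1$ the law of this point is at least $c(\eta)\,d\theta$, by Harnack's inequality. So \eqref{e:UI} gives
$$\limsup_{R\to\infty}\int_0^1\Big(\frac1R\,\ell(\Ac(\gamma_{x,\theta},R))-3K\Big)^+d\theta\leq\frac4{c(\eta)}\int\Phi_K\,d\mu.$$
The quantity in \eqref{e:main} is at most $R^{-1}\ell(\Ac(\gamma_{x,\theta},R))+\max|\chi_i|$, and it tends to $0$ almost everywhere. Letting $R\to\infty$ and then $K\to\infty$, we see that it tends to $0$ in $L^1$.

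\smallskip\noindent\textbf{Step 3:} \emph{The interval.}
By \eqref{e:vector} and Step 2, we may replace $\Ec(x,\theta,v,R)$ by $e_R(\theta,v):=R^{-1}\log\|e^{R\Lambda(x,\theta)}v\|$, for unit vectors $v$. Put $\bar\chi(v):=\int\chi(x,\theta,v)\,d\theta$. We have $\chi_m\leq e_R(\theta,v)\leq\chi(x,\theta,v)$, and $\int e_R(\theta,v)\,d\theta\to\bar\chi(v)$ for fixed $v$. So the upper endpoint tends to $\sup_H\bar\chi$. By Fubini's theorem this supremum is attained at almost every $v\in H$.

The lower endpoint has upper limit at most $\inf_H\bar\chi$. Conversely, let $R_j\to\infty$ and let $v_j\to v$ be unit vectors of $H$. Projecting on the eigenspace of $\chi(x,\theta,v)$ shows that $\liminf e_{R_j}(\theta,v_j)\geq\chi(x,\theta,v)$. By Fatou's lemma, $\liminf\int e_{R_j}(\theta,v_j)\,d\theta\geq\bar\chi(v)$. Thus the infimum is attained and is the limit of the lower endpoint.
\end{proof}

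\section{Mass of harmonic currents near plaques and singularities}\label{S:mass}

From now on $\Fc$ satisfies (H1) and (H2), and $T$ is a harmonic current. The foliation is defined by a section $s$ of $T\P^n\otimes\Oc(k-1)$, coming from a homogeneous vector field $\widetilde Z$ of degree $k$ on $\C^{n+1}$. A local frame $e$ of $\Oc(1-k)$ gives a local generator $Z=s(e)$. We write $t$ for the complex time of $Z$, and $\nabla$, $\Delta_0$ for the leafwise gradient and Laplacian of $|dt|^2$. With the Fubini--Study norm of $e$, the formula $g_0:=|e|^2|dt|^2$ defines a global leafwise metric. Put $\mu_0:=T\wedge g_0$.

In a flow box, $T=\int h_y[P_y]\,d\nu(y)$, where the $h_y$ are positive harmonic functions on the plaques $P_y$ and $\nu$ is a Radon measure \cite[Proposition 2.3]{DNS}.

\subsection{Separatrices and invariant curves}
At a singular point, diagonalize the linear part as $\Theta={\rm diag}(\lambda_1,\dots,\lambda_n)$. No ratio $\lambda_i/\lambda_j$ with $i\neq j$ is a positive integer. So the Briot--Bouquet theorem gives a smooth invariant curve $\gamma_j$ tangent to the $j$-th axis. Using $(z_j)\mapsto\sum\gamma_j(z_j)$ as a chart, we may assume that \emph{the axes are invariant}.

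Let $w_0:=z$, and let $w_j$ be $z$ with its $j$-th coordinate deleted. Let $\Theta_0:=\Theta$, and let $\Theta_j$ be $\Theta$ with $\lambda_j$ deleted. Invariance of the axes gives
\begin{equation}\label{e:w}
\dot w_j:=Zw_j=\Theta_jw_j+O(\|z\|\,\|w_j\|),\qquad0\leq j\leq n.
\end{equation}

The next lemma adapts the index argument of \cite{LS}.

\begin{lemma}\label{L:open}
No foliation of degree $k$ close enough to $\Fc$ has an invariant algebraic curve.
\end{lemma}

\begin{proof}
We first show that under (H1) the axes are the only invariant branches at a singular point. Let $\gamma(\tau)$ parametrize such a branch and vanish to order $p$. Write $Z(\gamma)=a(\tau)\gamma'$. Comparing lowest order terms gives $a(\tau)=a_1\tau+\cdots$ and $pa_1=\lambda_j$ for some $j$. If $w_j\circ\gamma$ had finite order $p'$, then \eqref{e:w} would give $p'a_1=\lambda_i$ for some $i\neq j$. This contradicts (H1).

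Foliations near $\Fc$ satisfy (H1), with the same number of singular points and nearby eigenvalues. Let $\Gamma$ be an irreducible invariant curve of one of them. For a local volume form ${\rm vol}$, the product ${\rm vol}\otimes e$ is a frame of $\Oc(-n-k)$. Multiplying this frame by a unit $f$ changes the form $({\rm div}_{\rm vol}Z)\,dt$ on $\Gamma$ by $d\log f$. These forms thus define a meromorphic connection on the pull-back of $\Oc(-n-k)$ to the normalization of $\Gamma$. Its residue on a branch equal to the $j$-th axis is $(\lambda_1+\dots+\lambda_n)/\lambda_j$, and it has no other poles. The residue theorem gives
$$(n+k)\deg\Gamma=\sum_{\rm branches}\frac{\lambda_1+\dots+\lambda_n}{\lambda_j}.$$
So $\deg\Gamma$ is uniformly bounded. If the lemma failed, compactness of the space of curves of bounded degree would give a limit curve invariant under $\Fc$, contrary to (H2).
\end{proof}

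\subsection{Mass near a plaque}
We use two results.
\begin{itemize}
\item[(G)] (Gabrielov \cite{Gab}) Let $Z$ be a polynomial vector field of degree at most $k+1$ on $\C^n$, with $Z(y)\neq0$. A polynomial of degree at most $q$ either vanishes identically on the trajectory through $y$, or vanishes on it at $y$ to order at most $c(n,k)q^{2n}$.
\item[(JP)] (Jeronimo--Perrucci \cite[Theorem 1]{JP}) Let $Q\in\Z[X_1,\dots,X_N]$ have degree $D$ and coefficients of bitsize at most $b$. If $Q$ is positive on the standard simplex, its minimum there is at least $2^{-(b+1)D^{N+1}}D^{-(N+1)D^{N+1}}$.
\end{itemize}

Fix $y_0\notin E$ and an affine chart containing it. In this chart $\Fc$ is generated by a vector field $Z$ of degree at most $k+1$, whose coefficients are integer linear forms in those of $\widetilde Z$. Let $\psi_t$ be its flow and $\Sigma$ a small transversal ball centred at $y_0$. Multiplying $\widetilde Z$ by a small constant, we may assume that $(t,y)\mapsto\psi_t(y)$ embeds $2\overline\D\times\overline\Sigma$ in the chart. This flow box can be taken arbitrarily small. For a polynomial $P$ put $g_y(t):=P(\psi_t(y))$.

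\begin{lemma}\label{L:poly}
There is $B\geq1$ with the following property. For $q\geq2$ put $r:=(q+1)(q+2)/2$ and $\tau:=\exp(-q^B)$. Then there is a polynomial $P$ of degree at most $q$ such that:
\begin{itemize}
\item[(a)] $|g_y|\leq1$ and $|g_y-g_{y_0}|\leq\|y-y_0\|$ on $\overline\D$, for all $y\in\Sigma$;
\item[(b)] $g_{y_0}$ vanishes to order at least $r-1$ at $0$;
\item[(c)] $\max_{|t|\leq1/4}|g_{y_0}|\geq2\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
All constants below are independent of $q$. Regard the pair $\pi=(\widetilde Z,y)$ as a point of a real vector space $\R^N$, and let $\pi_0$ be the given pair. By Lemma \ref{L:open}, $\pi_0$ lies in a simplex $S$ with rational vertices such that, for $\pi\in S$, we have $Z(y)\neq0$ and the trajectory through $y$ lies in no algebraic curve.

On such a trajectory two of the coordinates are algebraically independent. So the restrictions of the polynomials of degree at most $q$ span a space of dimension at least $r$. Let $M:=\lceil c(n,k)q^{2n}\rceil$. By (G), the matrix
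$$J(\pi):=\big((Z^jz^\alpha)(y)\big)_{0\leq j\leq M,\ |\alpha|\leq q}$$
has rank at least $r$ at every point of $S$.

Each entry is a polynomial with integer coefficients in $y$ and the coefficients of $\widetilde Z$. By induction on $j$, its degree is at most $q+(k+1)M$, and the sum of the moduli of its coefficients is at most $(C(q+kM))^M$. There are at most $\exp(q^C)$ minors of size $r$. Let $Q$ be the sum of their squared moduli. It is an integer polynomial on $\R^N$, positive on $S$, whose degree and bitsize are at most $q^C$. These bounds persist when we map the standard simplex affinely onto $S$ and clear denominators. Since $N$ is fixed, (JP) gives $Q(\pi_0)\geq\exp(-q^C)$.

Hence some $r\times r$ submatrix of $J(\pi_0)$ has determinant of modulus at least $\exp(-q^C)$. Its entries are at most $\exp(q^C)$, so by Cramer's rule its inverse has norm at most $\exp(q^C)$. In the span of the $r$ corresponding monomials choose $P$, with coefficient vector of norm $1$, satisfying the $r-1$ linear conditions (b). Then $|g_{y_0}^{(j)}(0)|\geq\exp(-q^C)$ for some $j\leq M$. Cauchy's inequality gives $\max_{|t|\leq1/4}|g_{y_0}|\geq\exp(-q^C)$, with a larger $C$. Finally, the $C^1$ norm of $(t,y)\mapsto g_y(t)$ on the flow box is at most $e^{Cq}$. Dividing $P$ by this number gives (a), and (c) holds for $B$ large.
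\end{proof}

\begin{proposition}\label{P:tube}
There is $\delta_0>0$, independent of $T$, such that
$$\mu_0\{\psi_t(y):\ |t|\leq1,\ y\in\Sigma,\ \|y-y_0\|<\varepsilon\}=O(|\log\varepsilon|^{-\delta_0})\qquad\text{as }\varepsilon\to0.$$
\end{proposition}

\begin{proof}
Normalize the decomposition of $T$ by $h_y(0)=1$. By Harnack's inequality, $1/3\leq h_y\leq3$ on $\overline\D$. So it suffices to bound $\nu\{\|y-y_0\|<\varepsilon\}$.

Take $q\geq3$ and $P$ as in Lemma \ref{L:poly}, and let $\|y-y_0\|\leq\tau^{r-1}$. Let $I(a)$ be the mean of $\log|g_y|$ on the circle $|t|=a$. By (a) and (c), $|g_y|\geq\tau$ at some point of $\{|t|\leq1/4\}$. At that point the Poisson kernel of the disc $\{|t|<1/2\}$ is at least $1/3$. Since $\log|g_y|\leq0$, we get $I(1/2)\geq3\log\tau$. By (a), (b) and the Schwarz lemma, $|g_y|\leq2\tau^{r-1}$ on $|t|=\tau$. If $g_y$ has $n_y$ zeros in $\{|t|\leq1/2\}$, Jensen's formula gives
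$$n_y\log\frac1{2\tau}\geq I(1/2)-I(\tau)\geq(r-4)\log\frac1\tau-\log2.$$
Thus $n_y\geq r-5$.

Normalize $dd^c$ by $dd^c\log|t|=\delta_{\{0\}}$, and put $\omega_\FS:=dd^c\log\|\cdot\|$ in homogeneous coordinates. Let $\widetilde P$ be the homogenization of $P$ in degree $q$. For $\eta>0$ the form
$$\alpha_\eta:=\tfrac12dd^c\log\big(|\widetilde P|^2+\eta\|\cdot\|^{2q}\big)$$
is smooth and semipositive on $\P^n$. It differs from $q\,\omega_\FS$ by the $dd^c$ of a smooth function, so $\langle T,\alpha_\eta\rangle=q\langle T,\omega_\FS\rangle$. On each plaque considered above, $\alpha_\eta$ converges weakly to the zero divisor of $g_y$ as $\eta\to0$. By Fatou's lemma,
$$\tfrac13(r-5)\,\nu\{\|y-y_0\|\leq\tau^{r-1}\}\leq q\langle T,\omega_\FS\rangle.$$
Since $\tau^{r-1}\geq\exp(-q^{B+3})$, the ball of radius $\exp(-q^{B+3})$ has $\nu$-measure $O(1/q)$. We can take $\delta_0=1/(B+3)$.
\end{proof}

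\subsection{Mass near a singular point}
We return to the coordinates of \eqref{e:w}. Off the axes put, for $0\leq j\leq n$,
$$u_j:=-\log\|w_j\|,\qquad a_j:=\frac{\langle\dot w_j,w_j\rangle}{\|w_j\|^2},\qquad b_j:=\frac{\|\dot w_j-a_jw_j\|^2}{\|w_j\|^2}.$$
By \eqref{e:w}, the functions $a_j$ and $b_j$ are bounded. Direct differentiation gives
\begin{equation}\label{e:du}
\nabla u_i\cdot\nabla u_j={\rm Re}(a_i\bar a_j),\qquad\Delta_0u_j=-2b_j.
\end{equation}
Write $u:=u_0$. We work in a ball where $u\geq1$, and put $\kappa_j:=u/u_j\in(0,1]$.

\begin{lemma}\label{L:super}
There are $\eta\in(0,1)$, $c>0$ and a ball around $0$ such that, for all small $\delta>0$, the function
$$\Psi:=u\sum_{j=1}^nu_j^\delta-(n-\eta)u^{1+\delta}$$
satisfies $\Delta_0\Psi\leq-c\delta u^{\delta-1}$ off the axes. Moreover, $\Psi\geq\eta\,u\,u_j^\delta$ for every $j$.
\end{lemma}

\begin{proof}
The last assertion follows from $u_j\geq u$. We claim that for some $c>0$ and all $z$ near $0$,
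\begin{equation}\label{e:coercive}
b_0+\sum_{j=1}^n\big(|a_0-\kappa_ja_j|^2+\kappa_jb_j\big)\geq2c.
\end{equation}
Otherwise the left side tends to $0$ along a sequence $z\to0$. We pass to subsequences freely. Since $b_0\to0$, \eqref{e:w} shows that $a_0$ tends to an eigenvalue $\lambda_j$. Then $\kappa_ja_j\to\lambda_j\neq0$, so $\kappa_j\to\kappa>0$ and $b_j\to0$. By \eqref{e:w} again, $a_j$ tends to an eigenvalue $\lambda_i$ of $\Theta_j$. Thus $\lambda_j=\kappa\lambda_i$ with $i\neq j$, contrary to (H1).

Fix $\eta$ with $\eta|a_0|^2\leq c/2$, and let $\delta\leq\eta/(2n)$. Viewing $\Psi$ as a function of $u,u_1,\dots,u_n$, we have
$$\partial_u\Psi\geq(\eta-n\delta)u^\delta\geq\delta u^{\delta-1},\qquad\partial_{u_j}\Psi=\delta u^\delta\kappa_j^{1-\delta}\geq\delta u^{\delta-1}\kappa_j.$$
The chain rule and \eqref{e:du} therefore give
$$\Delta_0\Psi\leq\delta u^{\delta-1}\Big(Q_\delta-b_0-\sum_{j=1}^n\kappa_jb_j\Big),$$
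where
$$Q_\delta:=-(n-\eta)(1+\delta)|a_0|^2+\sum_{j=1}^n\Big(2\kappa_j^{1-\delta}{\rm Re}(a_0\bar a_j)-(1-\delta)\kappa_j^{2-\delta}|a_j|^2\Big).$$
The $a_j$ are bounded and $0<\kappa_j\leq1$. So, as $\delta\to0$, $Q_\delta$ converges uniformly to
$$Q_0=\eta|a_0|^2-\sum_{j=1}^n|a_0-\kappa_ja_j|^2.$$
Once $|Q_\delta-Q_0|\leq c/2$, the lemma follows from \eqref{e:coercive}.
\end{proof}

\begin{proposition}\label{P:sing}
For some $\delta>0$ independent of $T$, the function $(-\log\|z\|)^{\delta-1}$ is $\mu_0$-integrable near each singular point.
\end{proposition}

\begin{proof}
Let $\mu_1$ be the product of $T$ with the area form of $|dt|^2$. It is comparable with $\mu_0$. Let $\varphi\geq0$ be a smooth function supported in the ball of Lemma \ref{L:super} and equal to $1$ near $0$. Let $K$ be a compact shell containing the support of $d\varphi$.

The part of each axis in $K$ is covered by finitely many flow boxes as in Proposition \ref{P:tube}, centred on that axis. In these boxes $\|w_j\|$ is comparable with $\|y-y_0\|$. Hence $\mu_1(K\cap\{u_j>a\})=O(a^{-\delta_0})$ for some $\delta_0>0$. Choose $\delta<\delta_0$ small enough for Lemma \ref{L:super}. Then $\int_Ku_j^\delta\,d\mu_1<\infty$. Proposition \ref{P:tube} also shows that the axes carry no mass.

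Let $\beta$ be a smooth, concave, nondecreasing function with $\beta(a)=a$ for $a\leq1$, and constant for $a\geq2$. Put $\Psi_M:=M\beta(\Psi/M)$. Since $\Psi\to\infty$ at the axes and at $0$, the function $\Psi_M$ extends smoothly to the ball and is constant near $0$. So $\langle T,dd^c(\varphi\Psi_M)\rangle=0$, that is,
$$\int\varphi\,(-\Delta_0\Psi_M)\,d\mu_1=\int_K\big(\Psi_M\Delta_0\varphi+2\nabla\varphi\cdot\nabla\Psi_M\big)\,d\mu_1.$$
On $K$ we have $\Psi_M+|\nabla\Psi_M|\leq C\sum_ju_j^\delta$, uniformly in $M$. The right side is therefore bounded. By concavity and Lemma \ref{L:super}, $-\Delta_0\Psi_M\geq c\delta\,\beta'(\Psi/M)\,u^{\delta-1}$. Let $M\to\infty$ and use monotone convergence.
\end{proof}

\section{Application to the holonomy cocycle}\label{S:hol}

Fix a smooth function $\rho_0\geq0$ on $\P^n\setminus E$ which equals $-\log\|z\|$ near each singular point. Put $\rho:=K+\rho_0$, with a constant $K\geq1$. By \eqref{e:du}, the gradient and Laplacian of $\rho$ for $g_0$ are bounded. The following estimate is of a known type \cite{Lins}; we give the short proof.

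\begin{lemma}\label{L:metric}
The leaves are hyperbolic, and $c\,g_0/\rho^2\leq g_P\leq C\,g_0/\rho^2$.
\end{lemma}

\begin{proof}
We use finitely many local generators. We have
$$\Delta_0\log\frac{|e|}\rho=\Delta_0\log|e|+\frac{|\nabla\rho|^2}{\rho^2}-\frac{\Delta_0\rho}\rho.$$
Since $k\geq2$, the first term on the right is at least $c\|Z\|_\FS^2$. Near $E$ the other two add up to at least $(|a_0|^2+b_0)/\rho^2$, and $|a_0|^2+b_0=\|\dot z\|^2/\|z\|^2\geq c$. Away from $E$ the first term dominates the third if $K$ is large. So $g_0/\rho^2$ has curvature at most $-c$. The Ahlfors--Schwarz lemma gives hyperbolicity and the lower bound.

By Gronwall's lemma, the flow of $Z$ starting at $x$ is defined for $|t|<c\rho(x)$. The Schwarz lemma then gives the upper bound.
\end{proof}

In particular,
\begin{equation}\label{e:rho}
|d\rho|_P\leq C\rho,\qquad|\Delta\rho|\leq C\rho^2.
\end{equation}
The normal bundle $N:=T\P^n/T\Fc$ over $\P^n\setminus E$ carries the quotient of the Fubini--Study metric. The cocycle $\Hc$ is the derivative of the holonomy on $N$, written in Borel unitary frames. It has rank $n-1$.

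\begin{proof}[Proof of Theorem \ref{T:fol} (i)]
By Lemma \ref{L:metric}, $\mu$ is comparable with $\rho^{-2}\mu_0$. Proposition \ref{P:sing} gives $\int\rho^{1+\delta}\,d\mu<\infty$. So $\mu$ is finite and the first integral converges.

Next we check that $\mu$ is harmonic. Let $f$ be smooth with compact support in $\P^n\setminus E$, and put $v:=D_tf$. The functions $v$ and $\Delta v=D_t\Delta f$ are bounded. By interior estimates on $\D$, so is $|dv|_P$. Let $\varphi_j:=\varphi(\rho/j)$, where $\varphi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A partition of unity and Green's formula on the plaques give $\int\Delta(\varphi_jv)\,d\mu=0$. By \eqref{e:rho}, $|d\varphi_j|_P+|\Delta\varphi_j|\leq C\rho\,\mathbf 1_{\{\rho\geq j\}}$. Since $\rho\in L^1(\mu)$, letting $j\to\infty$ gives $\int\Delta D_tf\,d\mu=0$. Integrating in $t$, we get $\int D_tf\,d\mu=\int f\,d\mu$.

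The linearized flow of a local generator solves a linear equation with bounded coefficients. It preserves $T\Fc$ and induces the holonomy on $N$. So along a leafwise path, $\ell(\Hc)$ is at most $C$ times the $g_0$-length. By \eqref{e:rho}, we have $\rho\leq\rho(x)e^{CR}$ on a geodesic of Poincar\'e length $R$ from $x$. By Lemma \ref{L:metric}, its $g_0$-length is at most $C\rho(x)e^{CR}$. The homotopy law now gives, for every path $\omega$ in $\D$ from $0$,
\begin{equation}\label{e:hol}
\ell(\Hc(\phi_x\circ\omega,t))+\rho(\phi_x(\omega(t)))\leq C\rho(x)e^{C|\omega(t)|_P}.
\end{equation}
By (B2), the second integral is at most $C\int\rho^{1+\delta}\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fol} (ii)]
Normalize $\mu$ to have mass $1$. By part (i), the Main Theorem applies to $\Hc$. By \eqref{e:hol}, it also applies to the rank one cocycle $\exp(\rho(\omega(t))-\rho(\omega(0)))$. The exponent of the latter is $0$, since $\omega(t)$ has law $\mu$ for every $t$.

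Fix $x$ for which both conclusions hold, and put $\phi:=\phi_x$. Write $\langle\cdot\rangle_R$ for the mean over $\partial\D_R$, and $H_x$ for the map on $\D$ defined by $\Hc$. The convergence in $L^1$ gives
\begin{equation}\label{e:means}
\langle\rho\circ\phi\rangle_R=o(R),\qquad\langle\log|\det H_x|\rangle_R=R\sum_id_i\chi_i+o(R).
\end{equation}
Let $\widetilde\phi:\D\to\C^{n+1}\setminus\{0\}$ be a holomorphic lift of $\phi$, and put $\mathcal T(R):=\langle\log\|\widetilde\phi\|\rangle_R$. By the mean value property, a nowhere vanishing holomorphic section $\sigma$ of $\phi^*\Oc(j)$ satisfies
\begin{equation}\label{e:Jensen}
\langle\log|\sigma|_\FS\rangle_R=-j\,\mathcal T(R)+O(1).
\end{equation}

The derivative $\phi'$ is such a section, with $j=1-k$. By Lemma \ref{L:metric}, its norm is comparable with $(\rho\circ\phi)/(1-|\zeta|^2)$. Since $0\leq\log\rho\leq\rho$, formulas \eqref{e:means} and \eqref{e:Jensen} give $(k-1)\mathcal T(R)=R+o(R)$.

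Transport by holonomy gives another such section $\sigma$, of $\phi^*\det N=\phi^*\Oc(n+k)$. Up to a constant factor, the quotient norm on $\det N$ is $|\cdot|_\FS/\|s\|$. Also $-\log\|s\|=\rho+O(1)$, because the singularities are nondegenerate. Therefore $\log|\det H_x|=\log|\sigma|_\FS+\rho\circ\phi+O(1)$, and
$$\langle\log|\det H_x|\rangle_R=-(n+k)\mathcal T(R)+o(R)=-\frac{n+k}{k-1}\,R+o(R).$$
Comparing with \eqref{e:means} completes the proof.
\end{proof}

\section{An example and concluding remarks}\label{S:rem}

\begin{example}\label{ex}
Let $S$ be a compact Riemann surface of genus at least $2$, viewed as a lamination with one leaf. Lift its uniformizing representation to ${\rm SL}(2,\R)$, and consider the associated flat bundle with fibre $\C^2$. This bundle has degree $0$, so it has a smooth unitary frame for any Hermitian metric. Parallel transport then defines a smooth cocycle $\Ac$, which satisfies all the hypotheses of \cite[Theorems 1.2 and 1.4]{N}.

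For $g\in{\rm SL}(2,\R)$, the hyperbolic distance from $i$ to $g\cdot i$ in the upper half-plane is $2\log\|g\|$. Hence $\log\|A_x(\zeta)\|=|\zeta|_P/2+O(1)$, while $\log|\det A_x|$ is bounded. The exponents are therefore $\pm1/2$. A holonomy invariant Oseledec decomposition would give a common eigenvector for a cocompact Fuchsian group, and there is none. So the decomposition asserted in \cite[Theorem 1.2 (i)]{N} does not exist here, and $V_2(x,\theta)$ really depends on $\theta$. Our proofs do not use that theorem.
\end{example}

\begin{remark}
A moderate cocycle is bounded on geodesic segments of length at most $1$. Subdividing geodesics shows that it is Lipschitz in the sense of \cite{N}. So the H\"older hypothesis of \cite{N} is redundant for an elementary reason. The real gain in Theorem \ref{T:main} is that it allows cocycles which are unbounded at unit scale, as the holonomy cocycle is near the singularities.
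\end{remark}

\begin{remark}
The Main Theorem applies whenever the holonomy cocycle is known to be integrable. In particular, it applies to the ergodic harmonic measures on projective surfaces covered by \cite[Theorem 1.1]{N1}. We have not proved integrability on projective manifolds other than $\P^n$. Our argument uses the explicit parameter space of foliations on $\P^n$ in Lemma \ref{L:poly}, and the positivity of $\det N$ in Lemma \ref{L:open}. It would be interesting to treat the general case, and to find the best value of $\delta$.
\end{remark}

\end{document}
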